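\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathsf G}
\newcommand{\reg}{\mathsf H}
\newcommand{\K}{\mathsf K}
\newcommand{\A}{\mathsf A}
\newcommand{\e}{\mathsf e}
\newcommand{\f}{\mathsf f}
\newcommand{\x}{\mathsf x}
\newcommand{\bl}{\mathsf b}
\newcommand{\wh}{\mathsf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Var}{Var}
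\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\mse}{mse}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Exact reconstruction error for dimer height functions\\ on minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the rough phase of a planar dimer model, the fluctuations of the height function are unbounded. Suppose that the dimers are observed through independent noise, so strong that a single observation says almost nothing. How much of the height function remains unknown?

We answer this question exactly for isoradial weights on minimal periodic graphs with an arbitrary Newton polygon, and for a Gamma--Dirichlet noise built from the same angles as the weights. At a point with complex slope $\zeta$, the mean square error of the best estimate of the height converges to $\frac1\pi\im\zeta$. On astroidal zig-zag graphs it is therefore given by the map that uniformizes the rough region. The formula holds at every noise level.

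As a consequence, macroscopic averages of the height function, which carry its Gaussian free field fluctuations, can be recovered with vanishing error. The proofs rest on an identity, valid in every finite simply connected region, between the reconstruction error and the speed of a growth process.
\end{abstract}

\tableofcontents

\section{Introduction}

A random dimer cover of a planar bipartite graph defines a random surface through its height function. For periodic weights, Kenyon--Okounkov--Sheffield~\cite{KOS} showed that this surface has frozen, rough and smooth phases. In the rough phase, the variance of a height difference grows like the logarithm of the distance. Berggren--Borodin--George~\cite{BBG} recently introduced the \emph{astroidal zig-zag graphs} (\emph{AZ graphs}), which realize these phases in finite volume for every Newton polygon with at least four sides. The rough region $\mathcal L$ of a large AZ graph comes with a diffeomorphism $\Omega$ onto one half of the spectral curve, and $\Omega$ determines the local statistics.

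A basic question about the rough phase is how it responds to random edge weights. There is a distinguished way of producing such weights: sample a dimer cover, observe it through independent noise, and condition on the observations. The conditional law is again a dimer model, now in a random environment. Disorder of this type is said to lie on the \emph{Nishimori line}~\cite{Nis}. The conditional variance of the height is then the error with which the surface can be reconstructed.

Closely related questions have been studied in several settings:
\begin{itemize}
\item Garban--Sep\'ulveda~\cite{GS} proved that there is a phase transition for the reconstruction of the discrete Gaussian free field from its fractional part. Abbe--Massouli\'e--Montanari--Sly--Srivastava~\cite{AMMSS} studied the recovery of a group-valued field from noisy gradients.
\item In the physics literature, transitions driven by the strength of measurements were analyzed by renormalization in Barratt et al.~\cite{Bar} and Nahum--Jacobsen~\cite{NJ}.
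\item Duits--Van Peski~\cite{DVP} found independent Gamma weights on the Aztec diamond that are preserved by shuffling, and obtained exact results on the free energy and the turning points.
\end{itemize}
Heuristically, dimers are a borderline case. The interaction $\cos 2\pi(h-h')$, which would lock two conditional samples together, has scaling dimension exactly two. One thus expects weak observations to act only at exponentially large distances.

The main contribution of this paper is an exact solution of this problem. \emph{For every Newton polygon and at every noise level, the reconstruction error is finite and equals $\frac1\pi\im\Omega$.} To our knowledge, this formula is new even for uniform domino and lozenge tilings.

\subsection{The observations}\label{sec:obs}

Let $\G$ be a minimal $\ZZ^2$-periodic planar bipartite graph with Newton polygon $N$. We take the spectral curve to be the Riemann sphere, with real locus $\RR\cup\{\infty\}$ and upper half $\HH$. Each zig-zag path carries an \emph{angle} in $\RR\cup\{\infty\}$. The angles are periodic, they are cyclically ordered like the sides of $N$, and non-parallel paths have distinct angles.

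We assume that all zig-zag paths parallel to one side $e_\infty$ of $N$ have the same angle, and we place this angle at $\infty$. The assumption is automatic if $e_\infty$ is primitive. We call these zig-zag paths \emph{rails}.

For an edge $\e$, let $\alpha_\e$ (resp. $\beta_\e$) be the angle of the zig-zag path that traverses it from white to black (resp. from black to white). The \emph{isoradial weights} of Kenyon~\cite{Ken} are
\[
\theta_\e:=\begin{cases}1,&\text{if $\e$ lies on a rail},\\ |\beta_\e-\alpha_\e|,&\text{otherwise}.\end{cases}
\]
Regarding $\infty$ as the largest angle, the edges with $\alpha_\e>\beta_\e$ form a dimer cover $M_\infty$. An edge that is neither in $M_\infty$ nor on a rail is a \emph{cross edge}.

A \emph{region} is a finite subgraph $\reg\subset\G$ that has a dimer cover and whose bounded faces are faces of $\G$. AZ graphs are regions. Let $M$ be a random dimer cover of $\reg$ with weights $\theta$, and let $h$ be its height function, normalized on the boundary.

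\begin{definition}\label{def:obs}
Given $M$, take independent variables $\Gamma_\e\sim\operatorname{Gamma}(\theta_\e+\one_{\e\in M})$ of unit scale, one for each cross edge $\e$ of $\G$ whose white vertex $\wh$ is in $\reg$. The \emph{observation} $Y=(Y_\e)$ is given by
\[
Y_\e:=\Gamma_\e\quad\text{if $\wh$ is on a rail},\qquad
Y_\e:=\Gamma_\e\Big/\sum_{\text{cross edges }\e'\ni\wh}\Gamma_{\e'}\quad\text{otherwise}.
\]
The \emph{reconstruction error} at a face $\f$ is
\[
\mse_\reg(\f):=\EE\Var(h(\f)\mid Y)=\min_{F}\EE\bigl(h(\f)-F(Y)\bigr)^2 .
\]
\end{definition}

Multiplying all angles by $\lambda>0$ does not change the law of $M$, but the information in one observation tends to zero as $\lambda\to\infty$. Thus the scale of the angles is the noise level. For the square lattice, the law of $Y$ is that of the weights of~\cite{DVP} biased by their partition function. The Dirichlet vectors needed for general Newton polygons have divergence-free parameters, as in Sabot~\cite{Sab} and Barraquand--Corwin~\cite{BC}.

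\subsection{Formula for the reconstruction error}

Let $\reg_n$ be AZ graphs of linear size $n$ that converge to an astroidal domain as in~\cite[Section~1.3]{BBG}, and let $\Omega:\mathcal L\to\HH$ be the map of~\cite[Proposition~1.5]{BBG}.

\begin{theorem}[cf.~Section~\ref{sec:AZ}]\label{thm:AZ}
For every compact $\mathcal K\subset\mathcal L$ there are sets $F_n$, containing all but $o(n^2)$ of the faces in $n\mathcal K$, such that
\[
\max_{\f\in F_n}\Bigl|\mse_{\reg_n}(\f)-\frac1\pi\im\Omega(\f/n)\Bigr|\longrightarrow0 .
\]
\end{theorem}

The exceptional faces appear because we use the local convergence of~\cite{BBG} only in its pointwise form. The formula is not tied to AZ graphs. Let $\PP^\zeta$ be the Gibbs measure with complex slope $\zeta\in\HH$.

\begin{theorem}[cf.~Theorem~\ref{thm:general}]\label{thm:intro_general}
Let $\reg_n$ be any regions and let $\f_n$ be translates of a fixed face. Suppose that the local statistics at $\f_n$ converge to $\PP^\zeta$, and that the probabilities of the edges within distance $\log^2|\reg_n|$ of $\f_n$ are bounded away from zero. Then
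\[
\mse_{\reg_n}(\f_n)\longrightarrow\frac1\pi\im\zeta .
\]
\end{theorem}

\begin{example}
The angles $-\lambda,0,\lambda,\infty$ give uniform domino tilings. Rescale the Aztec diamond to $[-1,1]^2$ so that the side $x=-1$ runs along a rail. Then $\Omega/\lambda$ is a root of $(1+x)z^2+2yz+1-x$, and the limiting error is
\[
\frac\lambda\pi\,\frac{\sqrt{1-x^2-y^2}}{1+x}.
\]
The angles $0,\lambda,\infty$ give uniform lozenge tilings, with one type of lozenge observed. By Aggarwal~\cite{Agg}, Theorem~\ref{thm:intro_general} applies in the rough region of a general simply connected domain. If the local densities are $p_1,p_2,p_3$ and the third type is observed, the limiting error is $\frac\lambda\pi\sin(\pi p_1)\sin(\pi p_2)/\sin(\pi p_3)$.
\end{example}

\subsection{Reconstruction of the fluctuation field}

Macroscopic averages of $h$ are expected to have Gaussian free field fluctuations of order one; see Huang~\cite{Hua} for lozenge tilings of polygons. A bound of order one on the error does not say whether these fluctuations can be recovered. The exact formula does.

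\begin{corollary}[cf.~Corollary~\ref{cor:field}]\label{cor:intro}
In Theorem~\ref{thm:AZ}, for every bounded function $\varphi$ on $\mathcal K$,
\[
\EE\Var\Bigl(\frac1{n^2}\sum_{\f\in F_n}\varphi(\f/n)h(\f)\Bigm|Y\Bigr)\longrightarrow0 .
\]
The same holds if, instead of $Y$, we observe each dimer independently with a fixed probability $p>0$.
\end{corollary}

\subsection{A finite-volume identity}

Superimposing $M$ and $M_\infty$ gives a family of disjoint directed paths. We consider moves that push a piece of one path to the right, with explicit rates, and let $J_\reg(\f)$ be the mean rate at which these moves raise $h(\f)$.

\begin{theorem}[cf.~Theorem~\ref{thm:identity}]
In every region, $\mse_\reg(\f)=J_\reg(\f)-B_\reg(\f)$, where $B_\reg(\f)\ge0$ is an explicit boundary term.
\end{theorem}

The proof is an integration by parts in $Y$ along a vector field that depends on $M$. The vector field is suggested by the Poisson bracket of Goncharov--Kenyon~\cite{GK}. It is useful because the associated pairing of two dimer covers counts the loops of their superposition with signs, whatever their lengths.

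For the hexagonal and square lattices, our moves are those of the growth processes of Borodin--Ferrari~\cite{BF} and Toninelli~\cite{Ton}. Their speeds were computed in~\cite{BF,CF,CFT}. We show that the speed is $\frac1\pi\im\zeta$ for all our graphs, and that the boundary term disappears in the limit.

\subsection{Further directions}

Our results leave the following questions open.
\begin{itemize}
\item We treat only spectral curves of genus zero. This enters through Lemma~\ref{lem:flat}, and we do not know a replacement for it for general Fock weights.
\item Do the conditional correlations decay exponentially, with a correlation length exponential in $\lambda$?
\item For independent weights that are not biased by the partition function, a height variance of order $\log^2n$ is predicted; see~\cite{DVP}. We prove nothing about this prediction.
\end{itemize}

\subsection*{Organization of the paper}

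Section~\ref{sec:prelim} recalls the required facts on minimal graphs and sets up the directed paths. Section~\ref{sec:identity} proves the finite-volume identity. Section~\ref{sec:speed} computes the speed of growth. Section~\ref{sec:asymp} removes the boundary term and deduces the results stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We follow the conventions of~\cite[Section~2]{BBG}. In particular, zig-zag paths turn maximally right at white vertices and maximally left at black ones. The edge of $M_\infty$ at a vertex $\x$ is denoted by $\hat\x$. Constants $c,C>0$ may depend on $\G$, on the angles and on $\zeta$.

Two consecutive edges around a vertex or a face lie on a common zig-zag path, which traverses one of them from white to black and the other from black to white. Hence, if the angle $\infty$ is replaced by any real number,
\begin{equation}\label{eq:sums}
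\sum_{\e\ni\x}(\beta_\e-\alpha_\e)=0,\qquad\sum_{\e\in\partial\f}(\beta_\e-\alpha_\e)=0
\end{equation}
for every vertex $\x$ and every face $\f$.

\subsection{Minimal graphs and Gibbs measures}

We use the following known facts.
\begin{enumerate}
\item[(P1)] $M_\infty$ is the extremal dimer cover for an endpoint of $e_\infty$, and distinct rails have no common vertex~\cite[Section~2]{BBG}.
\item[(P2)] The homology classes of the dimer covers of $\G/\ZZ^2$ lie in $N$. The covers with class on $e_\infty$ are those obtained from $M_\infty$ by switching along some of the rails; see~\cite[Chapter~4]{Bro} and~\cite[Section~3]{GK}.
\item[(P3)] For angles that need not be periodic, put $\K_\e=\beta_\e-\alpha_\e$ and $g_{\bl,\wh}(z)=\prod_\alpha(z-\alpha)^{k_\alpha}$. Here $k_\alpha\in\{0,\pm1\}$ is the increment of the discrete Abel map from $\bl$ to $\wh$ at the zig-zag path $\alpha$. Thus $\sum k_\alpha=-2$, and $g_{\bl,\wh}=1/((z-\alpha_\e)(z-\beta_\e))$ for an edge $\e=\bl\wh$. The sides of $N$ carrying zeros and those carrying poles are distinct and do not interlace. The matrix
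\[
\A_{\bl,\wh}=\frac1{2\pi\mathrm i}\int_{\bar\zeta}^{\zeta}g_{\bl,\wh}(z)\,dz,
\]
where the contour meets $\RR\cup\{\infty\}$ in the pole-free arc containing the zeros, is a two-sided inverse of $\K$. See~\cite{Ken,BCT} and~\cite[Section~2.4]{BBG}, also for the contour when there are no zeros.
\item[(P4)] For periodic angles, $\PP^\zeta(\e_1,\dots,\e_k\in M)=\prod_i\K_{\e_i}\det(\A_{\bl_i,\wh_j})$ defines the ergodic Gibbs measure of a rough phase~\cite{BCT,KOS}. It gives every edge positive probability and is tail trivial~\cite[Chapter~9]{She}.
\end{enumerate}
For a zig-zag path with angle $1/\varepsilon$, a gauge transformation replaces its factor $z-1/\varepsilon$ by $\varepsilon z-1$ and multiplies $\K$ by $\varepsilon$ on its edges. Rails correspond to $\varepsilon=0$.

\subsection{Rails and strips}

Direct the edges of $M_\infty$ from black to white, and all other edges from white to black. This is a perfect orientation in the sense of Postnikov~\cite{Pos}. Every second edge of a rail is in $M_\infty$, so rails are directed paths. By the turning rule, cross edges leave a rail on its right, at white vertices, and enter it from its left, at black vertices.

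Number the rails $\rho_r$, $r\in\ZZ$, from left to right. The \emph{strip} $r$ is the closed set between $\rho_r$ and $\rho_{r+1}$. By~\eqref{eq:sums}, $\theta$ is a flow that is conserved at every vertex off the rails.

Call a corner of a face a \emph{switch} if its two edges both point towards its vertex or both point away from it. Each vertex $\x$ has exactly two corners that are not switches, namely those adjacent to $\hat\x$.

\begin{lemma}\label{lem:acyclic}
Directed paths avoiding the rails have bounded length. There are no directed cycles, and every face has exactly two switches.
\end{lemma}

\begin{proof}
Consider a simple directed cycle in $\G/\ZZ^2$ that avoids the rails. It alternates with respect to $M_\infty$, and its class is a multiple of the class of a rail. Switching along it gives a cover with class on $e_\infty$, contrary to (P2). This proves the first claim. The second follows because a directed path cannot return to a rail that it has left.

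Consequently every face has at least two switches. If $\G/\ZZ^2$ has $V$ vertices, $E$ edges and $F$ faces, it has $2E-2V=2F$ switches in total. So every face has exactly two.
\end{proof}

\subsection{Paths, heights and the conditional law}

Let $\reg$ be a region. An edge of $\G$ not in $\reg$ gives a \emph{stub} at each of its endpoints that lies in $\reg$. Thickening the components of $\reg$, with their bounded faces, gives disjoint closed discs, and the stubs end on their boundaries.

For a dimer cover $M$ of $\reg$, the edges of $\reg$ in $M\triangle M_\infty$ and the stubs in $M_\infty$ form disjoint directed chords of these discs. We call them the \emph{paths} of $M$. A vertex $\x$ is \emph{vacant} if $\hat\x\in M$; every other vertex is on a path.

Write $h_l(\e)$ and $h_r(\e)$ for the heights to the left and right of $\e$, and $\bar h(\e)$ for their average. We use the convention
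\[
h_l(\e)-h_r(\e)=\one\{\e\text{ is on a path}\}.
\]
The height functions form a distributive lattice, and two comparable ones are joined by a sequence of upward flips of single faces~\cite{Pro}. By Lemma~\ref{lem:acyclic}, such a flip moves one path to the right across one face. Dimer measures are log-modular on this lattice, so they satisfy the FKG inequality.

We will also use the standard loop symmetry. If $M,M'$ are independent samples of a dimer measure, then $h_{M'}-h_M$ jumps by $\operatorname{sgn}(\ell)=\pm1$ on entering each loop $\ell$ of $M\cup M'$. Given the unordered superposition, these signs are independent and uniform.

\begin{lemma}\label{lem:posterior}
Given $Y$, the probability of $M$ is proportional to $Y(M):=\prod_{\text{cross edges }\e\in M}Y_\e$.
\end{lemma}

\begin{proof}
Let $Q$ be the law of $Y$ with all indicators in Definition~\ref{def:obs} set to zero. The $Q$-mean of $Y_\e$ is $\theta_\e/\theta_{\hat\wh}$, where $\wh$ is the white end of $\e$. Raising a Gamma or Dirichlet parameter by one is size-biasing. So the density of $Y$ given $M$ with respect to $Q$ is $Y(M)/\EE_QY(M)$. Finally, $\EE_QY(M)$ is proportional to $\prod_{\e\in M}\theta_\e$.
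\end{proof}

\section{The finite-volume identity}\label{sec:identity}

Throughout this section, $\reg$ is a fixed region and $\f$ is one of its bounded faces.

\subsection{A field attached to a dimer cover}

Let $\x\in\reg$ and let $\e\ne\hat\x$ be an edge or stub at $\x$. If $\x$ is on a path of $M$, put $s^0_\x(\e)=1,0,-1$ according to whether $\e$ is to the right of, on, or to the left of that path. If $\x$ is vacant, put $s^0_\x(\e)=0$. Let $s=s^0$, except that
\[
s_\x(\e):=\begin{cases}-1,&\text{if $\x$ is a vacant white vertex on a rail},\\ +1,&\text{if $\x$ is a vacant black vertex on a rail}.\end{cases}
\]
For $\e=\bl\wh\notin M_\infty$ define
\[
a_\e=a_\e(M):=\tfrac12\bigl(s_\wh(\e)+s_\bl(\e)\bigr),
\]
omitting the missing term for a stub, and set $a_\e=0$ on $M_\infty$. Clearly $a_\e=0$ on the paths. A rail edge not in $M_\infty$ is the leftmost edge out of its white end and the rightmost edge into its black end. Hence $a_\e=0$ on all rail edges of $\reg$, and $a_\e$ does not depend on $M$ for rail stubs.

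Inspecting the possible positions of $\e$ gives $\frac12s^0_\x(\e)=\bar h(\hat\x)-\bar h(\e)$ and, at vertices on rails,
\begin{equation}\label{eq:affine}
\tfrac12s_\wh(\e)=h_l(\hat\wh)-\bar h(\e)-\tfrac12,\qquad
\tfrac12s_\bl(\e)=h_r(\hat\bl)-\bar h(\e)+\tfrac12 .
\end{equation}
Thus $a_\e$ is an affine function of the heights.

\begin{lemma}\label{lem:flat}
In the formal sum $\sum\theta_\e a_\e$ over all cross edges of $\G$, every height has coefficient zero. In particular, the sum $\Theta_\reg:=\sum\theta_\e a_\e$ over the cross edges and cross stubs of $\reg$ does not depend on $M$.
\end{lemma}

\begin{proof}
For this proof only, give the rails a large finite angle and put $\theta_\e=|\beta_\e-\alpha_\e|$ on all edges. Then $\theta$ is conserved at every vertex. We may include the rail edges in the sum, because~\eqref{eq:affine} gives $a_\e=0$ identically on them.

We may then replace $s$ by $s^0$. Indeed, the two ends of a rail edge $\e\in M_\infty$ change the sum by $\mp\frac12\theta_\e(1-h_l(\e)+h_r(\e))$, and these terms cancel. The resulting sum is
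\[
2\sum_{\e\in M_\infty}\theta_\e\bar h(\e)-2\sum_{\e\notin M_\infty}\theta_\e\bar h(\e)
=-\sum_{\f'}h(\f')\sum_{\e\in\partial\f'}(\beta_\e-\alpha_\e),
\]
which vanishes by~\eqref{eq:sums}. The last claim follows because only the heights of bounded faces of $\reg$ vary, and all terms containing them occur in $\Theta_\reg$.
\end{proof}

\begin{lemma}\label{lem:loops}
For any two dimer covers $M,M'$ of $\reg$,
\[
\epsilon(M,M'):=\sum_{\e\in M'}a_\e(M)=\sum_{\text{loops }\ell\text{ of }M\cup M'}\operatorname{sgn}(\ell).
\]
\end{lemma}

\begin{proof}
Common edges contribute zero. We may replace $s$ by $s^0$, since the corrections at the two ends of an edge of $M\cap M_\infty$ cancel. A vertex $\x$ of a loop $\ell$ then contributes only if $\hat\x\notin\ell$.

At such a vertex, consider the sector between the two edges of $\ell$ that does not contain $\hat\x$. The edge of $M'$ is to the right of the edge of $M$ exactly when $h_{M'}-h_M$ is larger in this sector than in the complementary one. So $\x$ contributes $\frac12\operatorname{sgn}(\ell)$ if $\hat\x$ is outside $\ell$, and $-\frac12\operatorname{sgn}(\ell)$ if it is inside.

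In all cases the contribution is $\frac12\operatorname{sgn}(\ell)(1-k_\x)$, where $k_\x\in\{0,1,2\}$ counts the corners at $\x$ inside $\ell$ that are not switches. Let $\ell$ strictly enclose $V$ vertices, $E$ edges and $F$ faces. Counting the corners inside $\ell$ with Lemma~\ref{lem:acyclic} gives
\[
2E+|\ell|=2F+2V+\sum_{\x\in\ell}k_\x .
\]
Since $V-E+F=1$, we obtain $\sum_{\x\in\ell}(1-k_\x)=2$.
\end{proof}

\subsection{Integration by parts}

On the edges and stubs that are not on rails, put $\phi_\e:=\theta_\e+\one\{\e\text{ is on a path}\}$. This flow is conserved at every vertex of $\reg$ off the rails, and its values on stubs do not depend on $M$.

A \emph{crossing} is a directed path $\gamma$ without rail edges that begins at a white rail vertex or with an incoming stub, and ends at a black rail vertex or with an outgoing stub. Its weight $Y(\gamma)$ is the product of the variables $Y_\e$ with which it leaves the white vertices of $\reg$, multiplied by $\phi_\e$ if it begins with the incoming stub $\e$. Put $a(\gamma):=\sum_{\e\in\gamma}a_\e$.

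\begin{proposition}\label{prop:stein}
We have
\[
\mse_\reg(\f)=-\EE\Cov\Bigl(h(\f),\sum_\gamma Y(\gamma)a(\gamma)\Bigm|Y\Bigr).
\]
\end{proposition}

\begin{proof}
Fix $M$. Off the rails, $Y$ defines a random walk along directed edges. Let $u(\x)$ be the expected sum of the $a_\e$ along this walk, started at $\x$ and stopped when it reaches a rail or leaves $\reg$. Put $u=0$ on the rails and at the outer ends of stubs. For an edge or stub $\e$ not on a rail, let
\[
\delta_\e:=a_\e+u(\text{head of }\e)-u(\text{tail of }\e),
\]
and consider the vector field $X_M:=\sum_\e\delta_\e Y_\e\,\partial/\partial Y_\e$.

At a white vertex $\wh$ on a rail, $\delta_\e$ does not depend on the variables at $\wh$. At a white vertex off the rails, $\delta_\e=c_\e-\sum_{\e'\ni\wh}Y_{\e'}c_{\e'}$, where by acyclicity the $c_\e$ do not depend on the variables at $\wh$. In the first case $X_M$ acts at $\wh$ by dilations. In the second it acts by dilations followed by normalization, and these preserve the measure $dY/\prod Y_\e$ on the simplex.

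With respect to these invariant measures, the densities given $M$ are proportional to $\prod Y_\e^{\phi_\e}e^{-Y_\e}$ and $\prod Y_\e^{\phi_\e}$ respectively. Hence, for bounded $F$ with bounded logarithmic derivatives,
\[
\EE[X_MF\mid M]=\EE[FS\mid M],\qquad
S:=\sum_{\wh\text{ on a rail}}\ \sum_{\e\ni\wh}Y_\e\delta_\e-\sum_{\wh}\sum_{\e\ni\wh}\phi_\e\delta_\e,
\]
where $\wh$ runs over white vertices of $\reg$ and $\e$ over cross edges.

Conservation of $\phi$ shows that the sum of $\phi_\e\delta_\e$ over all edges and stubs off the rails is $\sum\phi_\e a_\e=\Theta_\reg$. Since $\delta_\e=0$ for edges leaving black vertices of $\reg$, the last sum in $S$ differs from this only by the incoming stubs. Therefore
\[
S=\sum_\gamma Y(\gamma)a(\gamma)-\Theta_\reg .
\]

Now take $F(Y)=\EE[h(\f)\mid Y]$, and let $M'$ be a copy of $M$ that is conditionally independent given $Y$. The terms containing $u$ telescope along the paths of $M'$. So $X_M\log Y(M')$ equals $\epsilon(M,M')$ plus a quantity that does not depend on $M'$. By Lemma~\ref{lem:loops}, $\epsilon$ is antisymmetric, and hence
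\[
\EE[X_MF]=\EE\bigl[(h_{M'}(\f)-F)\,\epsilon(M,M')\bigr]
=\tfrac12\EE\bigl[(h_{M'}(\f)-h_M(\f))\,\epsilon(M,M')\bigr].
\]
By Lemma~\ref{lem:loops} and the loop symmetry, this is half the expected number of loops surrounding $\f$. It therefore equals $\frac12\EE(h_{M'}(\f)-h_M(\f))^2=\mse_\reg(\f)$.

Finally, $\EE[S\mid M]=0$, so $\mse_\reg(\f)=\EE[FS]=-\EE[(h(\f)-F)S]$. The constant $\Theta_\reg$ drops out by Lemma~\ref{lem:flat}.
\end{proof}

\subsection{Bigons}

\begin{definition}
A \emph{bigon} of $M$ is a pair $(\sigma,\sigma')$ of distinct directed paths in $\reg$, contained in one strip and with the same endpoints, such that $\sigma$ is part of a path of $M$ and the interior vertices of $\sigma'$ are vacant. It is a \emph{right} or \emph{left} bigon according to the side of $\sigma$ on which $\sigma'$ lies.
\end{definition}

Replacing $\sigma$ by $\sigma'$ gives a dimer cover $M^{\sigma'}$. For a right bigon this raises the enclosed faces by one, and $(\sigma',\sigma)$ is a left bigon of $M^{\sigma'}$. For a directed path $\sigma$ put
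\[
\theta(\sigma):=\prod_{\e\in\sigma\setminus M_\infty}\theta_\e\Big/\prod_{\e\in\sigma\cap M_\infty}\theta_\e,
\]
and define the \emph{speed}
\[
J_\reg(\f):=\EE\sum_{\text{right bigons enclosing }\f}\theta(\sigma').
\]

Extend a crossing $\gamma$ backwards and forwards along the rails at which it starts and ends, until it becomes a chord $\hat\gamma$ of its disc. Let $r(\gamma)$ and $l(\gamma)$ be the numbers of right and left bigons with $\sigma'\subset\hat\gamma$, and set
\[
T_\gamma:=a(\gamma)-r(\gamma)+l(\gamma),\qquad T:=\sum_\gamma Y(\gamma)T_\gamma,\qquad D:=\sum_\gamma Y(\gamma)\bigl(r(\gamma)-l(\gamma)\bigr).
\]

\begin{lemma}\label{lem:balance}
We have $\EE\Cov(h(\f),D\mid Y)=-J_\reg(\f)$. Moreover, $\bar D:=\EE[D\mid M]$ is the sum of $\theta(\sigma')$ over right bigons minus the same sum over left bigons, and for every function $\psi$,
\begin{equation}\label{eq:balance}
\EE[\bar D\,\psi(M)]=\EE\sum_{\text{right bigons}}\theta(\sigma')\bigl(\psi(M)-\psi(M^{\sigma'})\bigr).
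\end{equation}
\end{lemma}

\begin{proof}
Consider a bigon starting at the white vertex $\wh$. Its endpoints are not on the same rail, so both $\sigma$ and $\sigma'$ contain a cross edge. Let $Y(\sigma')$ be the product of $Y_\e$ over the cross edges of $\sigma'$. The total weight of the crossings with $\sigma'\subset\hat\gamma$ is
\[
R(\sigma')=G(\wh)\,Y(\sigma').
\]
Here $G(\wh)=1$ if $\wh$ is on a rail, and otherwise $G(\wh)$ is the total weight of the initial segments of crossings that arrive at $\wh$. The continuations beyond $\sigma'$ have total weight one.

Thus $Y(M)R(\sigma')=Y(M^{\sigma'})R(\sigma)$. Pairing each right bigon with its reverse gives
\[
\EE[D\,\psi(M)\mid Y]=\EE\Bigl[\sum_{\text{right bigons}}R(\sigma')\bigl(\psi(M)-\psi(M^{\sigma'})\bigr)\Bigm|Y\Bigr].
\]
In particular $\EE[D\mid Y]=0$. The same pairing proves~\eqref{eq:balance} once $\bar D$ is identified, because $\PP(M^{\sigma'})/\PP(M)=\theta(\sigma')/\theta(\sigma)$.

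It remains to check that $\EE[R(\sigma')\mid M]=\theta(\sigma')$. Given $M$, the observations at different white vertices are independent. The mean of $Y_\e$ is $\phi_\e$ if its white end $\wh'$ is on a rail, and $\phi_\e/\phi_{\hat\wh'}$ otherwise. Induction along the orientation gives $\EE[G(\wh)\mid M]=\phi_{\hat\wh}$ for $\wh$ off the rails, and this cancels the first denominator. Since $\phi=\theta$ on the edges of $\sigma'$ off the rails, the claim follows.
\end{proof}

\begin{lemma}\label{lem:monotone}
Each $T_\gamma$ is a nondecreasing function of the height function.
\end{lemma}

\begin{proof}
Up to a constant, $a(\gamma)$ is the sum of $a_\e$ along $\hat\gamma$. In this sum we may replace $s$ by $s^0$, since the corrections again cancel in pairs. So we add $\frac12$ each time $\hat\gamma$ joins or leaves a path of $M$ on the right of that path, and $-\frac12$ each time it does so on the left. In $T_\gamma$, a departure and the next arrival are discarded if they are on the same path, since they then form a bigon.

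Let one path $P$ move to the right across a face. Cut $\hat\gamma$ at its contacts with the other paths, and consider one of the resulting pieces. The sides of $P$ on which its two ends lie are not changed by the move. If the piece meets $P$, only its first arrival at $P$ and its last departure from $P$ are counted, and their signs are given by these sides.

If the ends are on opposite sides, or if one of them is an end of $P$, then the piece meets $P$ before and after the move, and its contribution is unchanged. Suppose that both ends are on the side $\varsigma=\pm1$, with $+1$ meaning right. Compare the contribution when the piece meets $P$ with the contribution when it does not. The difference is $\varsigma$, unless both ends are on one other path. In that case a bigon is also destroyed, and the difference is $\varsigma\pm1\in\{0,2\varsigma\}$.

Moving $P$ to the right cannot destroy a meeting when $\varsigma=1$ and cannot create one when $\varsigma=-1$. Hence $T_\gamma$ does not decrease.
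\end{proof}

\begin{theorem}\label{thm:identity}
In every region,
\[
\mse_\reg(\f)=J_\reg(\f)-B_\reg(\f),\qquad B_\reg(\f):=\EE\Cov(h(\f),T\mid Y)\ge0 .
\]
\end{theorem}

\begin{proof}
Insert $\sum_\gamma Y(\gamma)a(\gamma)=D+T$ into Proposition~\ref{prop:stein} and apply Lemma~\ref{lem:balance}. The sign of $B_\reg(\f)$ follows from Lemma~\ref{lem:monotone} and the FKG inequality.
\end{proof}

\begin{example}
Let $\reg$ be one face of the hexagonal lattice with angles $0,\lambda,\infty$. Then $J_\reg=\lambda/2$. Up to a term depending only on $Y$, we have $T=(\lambda+Y_\e)h(\f)$, where $\e$ is the outgoing cross stub. Hence $B_\reg=2\lambda\mse_\reg$ and $\mse_\reg=\lambda/(4\lambda+2)$, in agreement with a direct Beta integral.
\end{example}

\section{The speed of growth}\label{sec:speed}

Paths, crossings and bigons are defined in the same way for dimer covers of $\G$. Let $J^\zeta(\f)$ be the speed under $\PP^\zeta$. In this section we show that $J^\zeta(\f)=\frac1\pi\im\zeta$.

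\subsection{Sizes of bigons}

For a segment $I$ of a rail, let $X_I$ be the number of cross edges of $M$ at the white vertices of $I$.

\begin{lemma}\label{lem:void}
In every region, and under $\PP^\zeta$, we have $\PP(X_I=0)\le\exp(-\frac12\EE X_I)$.
\end{lemma}

\begin{proof}
The variable $X=X_I$ is a height difference between two faces. In a region, let $X'$ be its value for an independent cover, and let $m$ be the number of loops separating the two faces. By the loop symmetry,
\[
|\EE t^X|^2=\EE\bigl[|t|^{X+X'}(\cos\arg t)^m\bigr]>0\qquad\text{for }\operatorname{Re}t>0 .
\]
As in~\cite{LPRS}, the polynomial $\EE t^X$ is then a product of factors of degree at most two with nonnegative coefficients. So $X$ is a sum of independent variables $X_i\in\{0,1,2\}$, and $\PP(X=0)\le\prod(1-\frac12\EE X_i)$. For $\PP^\zeta$, condition on the exterior of a growing box and use tail triviality.
\end{proof}

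A \emph{vacant run} is a segment of a rail all of whose vertices are vacant. The side $\sigma'$ of a right bigon cannot begin along a rail, and that of a left bigon cannot end along a rail. By Lemma~\ref{lem:acyclic}, $\sigma'$ therefore consists of one vacant run and boundedly many other edges. Strips have bounded width, so the whole bigon lies within a bounded distance of $\sigma'$. Also $\theta(\sigma')\le C$.

Fix a large constant $C_0$. Let $\xi(\f)$ be one plus the largest diameter of a vacant run or a bigon that comes within distance $C_0$ of $\f$. This includes all bigons enclosing $\f$, and there are at most $C\xi(\f)^2$ such bigons. Under $\PP^\zeta$, the mean of $X_I$ grows linearly with the length of $I$, so
\begin{equation}\label{eq:tail}
\PP^\zeta(\xi(\f)>k)\le Ce^{-ck}.
\end{equation}

Lemma~\ref{lem:void} also shows that almost surely no path follows a rail forever in either direction. Hence every path crosses every rail, and the space between two consecutive paths is to the right of one and to the left of the other.

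For a crossing $\gamma$, let $\gamma^*$ be $\gamma$ prolonged along the rails, through vacant vertices, until both its ends are on paths. Then $a(\gamma)$ is the sum of $\frac12s^0$ along $\gamma^*$. A passage of $\gamma^*$ from one path to another contributes zero to this sum. Therefore, in the whole plane,
\begin{equation}\label{eq:plane}
a(\gamma)=r(\gamma)-l(\gamma)\qquad\PP^\zeta\text{-almost surely}.
\end{equation}

\subsection{Varying the angle of one rail}

For an edge $\e$ on a rail, let $x_\e$ be the angle of the other zig-zag path through $\e$. Put formally $\Psi_r:=\sum_{\e\in\rho_r}x_\e\one_{\e\in M}$.

\begin{lemma}\label{lem:response}
Under $\PP^\zeta$, the covariance of the indicators of two edges at distance $d$ is $O(d^{-2})$. For every edge $\e_0$,
\[
\Cov\bigl(h_l(\e_0)-h_r(\e_0),\Psi_r\bigr)=\frac{\im\zeta}\pi\,\one_{\e_0\in\rho_r}.
\]
\end{lemma}

\begin{proof}
Give $\rho_r$ alone the angle $1/\varepsilon$, and denote the resulting objects in (P3) by $\K^\varepsilon$, $g^\varepsilon$, $\A^\varepsilon$. Then $\K^\varepsilon_\e=(1-\varepsilon x_\e)\K_\e$ on $\rho_r$, and $\K^\varepsilon=\K$ elsewhere. We claim that, uniformly for small $\varepsilon$,
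\begin{equation}\label{eq:decay}
|\A^\varepsilon_{\bl,\wh}|\le\frac{C\,|g_{\bl,\wh}(\zeta)|}{1+\dist(\bl,\wh)}.
\end{equation}
Fix one point in each arc of $\RR\cup\{\infty\}$ between consecutive families of angles. By (P3), two of these points separate the zeros of the form $g^\varepsilon_{\bl,\wh}dz$ from its poles. Send them to $0$ and $\infty$ by an automorphism of $\HH$, and integrate along the arc of $|z|=|\zeta|$ through the half-line containing the zeros. As $z$ moves from $\zeta$ along this arc, it approaches every zero and recedes from every pole, initially at a rate bounded below. There are at least $c\dist(\bl,\wh)$ zeros and poles. Since $|g^\varepsilon_{\bl,\wh}(\zeta)|\le C|g_{\bl,\wh}(\zeta)|$, this proves~\eqref{eq:decay}.

For edges $\e_0=\bl_0\wh_0$ and $\e=\bl\wh$, the product $g_{\bl_0,\wh}g_{\bl,\wh_0}=g_{\bl_0,\wh_0}g_{\bl,\wh}$ is bounded at $\zeta$. This gives the first assertion.

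Now evaluate $\A^\varepsilon(\K\A)-(\A^\varepsilon\K^\varepsilon)\A$ at $(\bl_0,\wh_0)$ by summing over a box of size $L$. The boundary terms are $O(1/L)$ by~\eqref{eq:decay}, so
\[
\A^\varepsilon_{\bl_0,\wh_0}-\A_{\bl_0,\wh_0}=\varepsilon\sum_{\e=\bl\wh\in\rho_r}x_\e\K_\e\A^\varepsilon_{\bl_0,\wh}\A_{\bl,\wh_0}.
\]
By dominated convergence and (P4),
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\K^\varepsilon_{\e_0}\A^\varepsilon_{\bl_0,\wh_0}=-\Cov(\one_{\e_0\in M},\Psi_r).
\]
On the other hand, direct integration shows that $\K^\varepsilon_{\e_0}\A^\varepsilon_{\bl_0,\wh_0}$ equals $\frac1\pi\arg\frac{\zeta-\beta_{\e_0}}{\zeta-\alpha_{\e_0}}$ modulo integers. Its derivative is $-\frac1\pi\im\zeta$ on $\rho_r\setminus M_\infty$, it is $\frac1\pi\im\zeta$ on $\rho_r\cap M_\infty$, and it is zero elsewhere. Finally, $h_l(\e_0)-h_r(\e_0)$ equals $\one_{\e_0\in M}$ off $M_\infty$ and $1-\one_{\e_0\in M}$ on $M_\infty$.
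\end{proof}

\subsection{Formula for the speed}

\begin{proposition}\label{prop:speed}
For every face $\f$, we have $J^\zeta(\f)=\frac1\pi\im\zeta$.
\end{proposition}

\begin{proof}
Let $\Theta_r$ be the formal sum of $\theta_\e a_\e$ over the cross edges in the strip $r$, viewed as a linear form in the heights. For a vertex $\x$ on a rail, let $\theta_\x$ be the total weight of the cross edges at $\x$.

By~\eqref{eq:affine}, faces outside the strip $r$ occur in $\Theta_r$ only through the terms $\theta_\wh h_l(\hat\wh)$ with $\wh\in\rho_r$ and $\theta_\bl h_r(\hat\bl)$ with $\bl\in\rho_{r+1}$. Since $\sum_r\Theta_r=0$ by Lemma~\ref{lem:flat}, this determines all coefficients:
\[
\Theta_0=\Psi'_0-\Psi'_1,\qquad\Psi'_r:=\sum_{\wh\in\rho_r}\theta_\wh h_l(\hat\wh)-\sum_{\bl\in\rho_r}\theta_\bl h_r(\hat\bl).
\]
Let $\e\ne\hat\x$ be the other rail edge at $\x$. By~\eqref{eq:sums}, $\theta_\x=x_\e-x_{\hat\x}$. Also $h_l(\hat\x)=h_l(\e)$ if $\x$ is white, and $h_r(\hat\x)=h_r(\e)$ if $\x$ is black. Collecting terms by edges shows that $\Psi'_r=\Psi_r$ as linear forms.

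Let $\f$ be in the strip $0$, let $\f'$ be in the strip $-1$, and put $O:=h(\f)-h(\f')$. Define
\[
\Theta^W:=\sum_\gamma\theta(\gamma)a(\gamma),
\]
where $\gamma$ runs over the crossings of the strip $0$ that start within distance $W$ of $\f$. Conservation of $\theta$ gives $\sum_{\gamma\ni\e}\theta(\gamma)=\theta_\e$ when all crossings are included.

Hence, up to a constant, $\Theta^W$ differs from the truncation of $\Psi_0-\Psi_1$ at distance $W$ by a bounded combination of height differences between faces at distance $W+O(1)$. Each such difference is a sum of $O(W)$ edge indicators at distance of order $W$, so its covariance with $O$ is $O(1/W)$. Lemma~\ref{lem:response} therefore gives
\[
\Cov(O,\Theta^W)\longrightarrow-\frac1\pi\im\zeta .
\]

Next let $\bar D^W$ be the signed sum of $\theta(\sigma')$ over the bigons of the strip $0$ that lie within distance $W-C_0$ of $\f$. We have $\sum_{\gamma:\,\sigma'\subset\hat\gamma}\theta(\gamma)=\theta(\sigma')$. So by~\eqref{eq:plane}, $\Theta^W-\bar D^W$ involves only bigons passing near the two ends of the truncated strip. By~\eqref{eq:tail}, this difference is bounded in $L^2$, and up to $o(1)$ in $L^2$ it depends only on edges at distance at least $W/2$. By tail triviality its covariance with $O$ tends to zero.

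Finally, the pairing that proves~\eqref{eq:balance} gives $\EE\bar D^W=0$ and $\Cov(O,\bar D^W)\to-J^\zeta(\f)$, since no bigon of the strip $0$ encloses $\f'$.
\end{proof}

\section{Asymptotics: the reconstruction error}\label{sec:asymp}

\subsection{The boundary term}

Let $\Lambda_L$ be the graph formed by the faces that meet the square of side $2L$ centered at $\f$, with any holes filled in. Let $\F_L$ be generated by the states of the edges not in $\Lambda_L$. Under $\PP^\zeta$, normalize $h$ outside $\Lambda_L$ and put
\[
\chi_L(\zeta):=\EE\Var(h(\f)\mid Y,\F_L).
\]
This is nondecreasing in $L$. It is the expectation of a bounded local function of $M$, so it is continuous in $\zeta$.

\begin{proposition}\label{prop:box}
We have $\chi_L(\zeta)\to\frac1\pi\im\zeta$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Given $\F_L$, the cover $M$ is a dimer cover of the region $\reg$ obtained from $\Lambda_L$ by deleting the vertices that are covered from outside. Averaging Theorem~\ref{thm:identity} gives
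\[
\chi_L=J_L-B_L,\qquad B_L=\EE\Cov(h(\f),T\mid Y,\F_L)\ge0,
\]
where $J_L$ increases to $J^\zeta(\f)=\frac1\pi\im\zeta$. So $\chi_L$ is bounded and $B_L$ has a limit $B\ge0$. We show in three steps that $B=0$.

\begin{enumerate}
\item \emph{$T$ is concentrated near the boundary.} Each $T_\gamma$ is bounded and, given $\reg$, is determined by $M$ in the $C_0$-neighborhood of $\gamma^*$. By~\eqref{eq:plane}, it vanishes if this neighborhood lies in $\reg$. Thus~\eqref{eq:tail} gives
\begin{equation}\label{eq:near}
\PP(T_\gamma\neq0)\le Ce^{-c\dist(\gamma,\partial\Lambda_L)}.
\end{equation}
Here $\gamma$ ranges over directed paths of bounded length, with $T_\gamma=0$ if $\gamma$ is not a crossing of $\reg$.

Let $k=\lceil K\log L\rceil$ with $K$ large. Define $\widetilde T$ like $T$, but keep only the crossings within distance $k/4$ of $\partial\Lambda_L$ and the bigons of diameter at most $k/4$. Then $\widetilde T$ is measurable with respect to $(Y,\F_{L-k})$. By~\eqref{eq:tail}, $\PP(T\ne\widetilde T)\le L^{-20}$. Both variables are $O(L^2)$ in $L^4$, so $\|T-\widetilde T\|_2=o(1)$.

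\item \emph{We have $\EE\Var(T\mid\F_L)\le CL$.} Given $M$, the weights $Y(\gamma)$ have bounded variances and are independent for disjoint crossings. So~\eqref{eq:near} gives $\EE\Var(T\mid M)\le CL$.

It remains to treat $\bar T:=\EE[T\mid M]=\sum_\gamma t_\gamma$, where $t_\gamma:=\EE[Y(\gamma)\mid M]\,T_\gamma$. Since $\EE[S\mid M]=0$ in the proof of Proposition~\ref{prop:stein}, we have $\bar T=\Theta_\reg-\bar D$. By Lemma~\ref{lem:flat} and~\eqref{eq:balance},
\[
\EE\Var(\bar T\mid\F_L)=\EE\bar D^2=\sum_\gamma\EE\sum_{\text{right bigons}}\theta(\sigma')\bigl(t_\gamma(M^{\sigma'})-t_\gamma(M)\bigr).
\]
In a nonzero term, $t_\gamma$ is nonzero at $M$ or at $M^{\sigma'}$. In the second case we reverse the bigon, which preserves $\PP(M)\theta(\sigma')$. The sum is therefore at most $C\sum_\gamma\EE[\one\{T_\gamma\ne0\}N_\gamma]$, where $N_\gamma$ counts the right and left bigons of $M$ that meet the $C_0$-neighborhood of $\gamma^*$. By~\eqref{eq:tail}, $\EE N_\gamma^2\le C$. The Cauchy--Schwarz inequality and~\eqref{eq:near} now give the bound $CL$.

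\item \emph{Conclusion.} Put $H:=\EE[h(\f)\mid Y,\F_{L-k}]$, so that $\EE\Var(H\mid Y,\F_L)=\chi_L-\chi_{L-k}$. By Steps 1 and 2,
\[
B_L=\EE\Cov(H,\widetilde T\mid Y,\F_L)+o(1)\le C\sqrt{L\,(\chi_L-\chi_{L-k})}+o(1).
\]
If $B>0$, then $\chi_L-\chi_{L-k}\ge c/L$ for all large $L$. Hence $\chi_{2^{j+1}}-\chi_{2^j}\ge c'/j$ for all large $j$. This contradicts the boundedness of $\chi_L$.\qedhere
\end{enumerate}
\end{proof}

\subsection{General regions}

\begin{definition}
Let $\reg_n$ be regions and let $\f_n$ be translates of a fixed face. We call the sequence $(\reg_n,\f_n)$ \emph{$\zeta$-regular} if:
\begin{enumerate}
\item[(i)] the local statistics at $\f_n$ converge to $\PP^\zeta$;
\item[(ii)] for some $c>0$, we have $\EE X_I\ge ck-1$ for every rail segment $I$ of $k\le c\log^2|\reg_n|$ edges with an endpoint within distance $2C_0$ of $\f_n$.
\end{enumerate}
\end{definition}

The hypotheses of Theorem~\ref{thm:intro_general} imply $\zeta$-regularity, because every period of a rail has an outgoing cross edge.

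\begin{theorem}\label{thm:general}
If $(\reg_n,\f_n)$ is $\zeta$-regular, then $\mse_{\reg_n}(\f_n)\to\frac1\pi\im\zeta$.
\end{theorem}

\begin{proof}
Further conditioning can only decrease the mean conditional variance. So, with $\Lambda_L$ centered at $\f_n$, condition (i) gives
\begin{equation}\label{eq:lower}
\mse_{\reg_n}(\f_n)\ge\EE\Var(h(\f_n)\mid Y,\F_L)\longrightarrow\chi_L(\zeta).
\end{equation}
Letting $L\to\infty$ and using Proposition~\ref{prop:box} proves the lower bound.

By (ii) and Lemma~\ref{lem:void},
\[
\PP(\xi(\f_n)>k)\le C\exp\bigl(-c\min(k,\log^2|\reg_n|)\bigr).
\]
Since $\xi(\f_n)\le C|\reg_n|$, all moments of $\xi(\f_n)$ are bounded. The sum defining $J_{\reg_n}(\f_n)$ is at most $C\xi(\f_n)^2$, so long bigons contribute uniformly little to it. Thus (i) gives $J_{\reg_n}(\f_n)\to J^\zeta$. The upper bound follows from Theorem~\ref{thm:identity} and Proposition~\ref{prop:speed}.
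\end{proof}

Call a sequence of sets $F_n$ of faces of $\reg_n$ \emph{regular} if every choice of faces $\f_n\in F_n$ along a subsequence has a further subsequence that is $\zeta$-regular, with $\zeta$ in a fixed compact subset of $\HH$.

\begin{corollary}\label{cor:field}
Let $F_n$ be regular with $|F_n|\to\infty$, and let $|c_{n,\f}|\le1$. Then
\[
\EE\Var\Bigl(\frac1{|F_n|}\sum_{\f\in F_n}c_{n,\f}\,h(\f)\Bigm|Y\Bigr)\longrightarrow0 .
\]
The same holds if, instead of $Y$, each dimer is revealed independently with a fixed probability $p>0$.
\end{corollary}

\begin{proof}
Put $Z(\f):=h(\f)-\EE[h(\f)\mid Y]$ and $Z_L(\f):=h(\f)-\EE[h(\f)\mid Y,\F_L]$, with $\Lambda_L$ centered at $\f$. Then $\|Z(\f)-Z_L(\f)\|_2^2$ is the difference between the two sides of the inequality in~\eqref{eq:lower}. By Theorem~\ref{thm:general} and regularity,
\[
\limsup_{n\to\infty}\max_{\f\in F_n}\|Z(\f)-Z_L(\f)\|_2^2\le\sup\Bigl(\frac1\pi\im\zeta-\chi_L(\zeta)\Bigr),
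\]
where the supremum is over a compact set of $\zeta$ and over the faces of $\G/\ZZ^2$. By Proposition~\ref{prop:box} and Dini's theorem, it tends to zero as $L\to\infty$.

For fixed $L$, the variables $Z_L(\f)$ are bounded. If $\f'$ is far from $\f$, then $Z_L(\f')$ is determined by $Y$ and the edges outside the box around $\f$, so it is orthogonal to $Z_L(\f)$. Hence the weighted average of the $Z_L(\f)$ tends to zero in $L^2$. This proves the first claim.

For the second claim, multiply the angles by a large $\lambda$; this preserves the law of $M$ and regularity. The possible conditional laws of the observation at a white vertex have densities $1$ or $Y_\e/\EE_QY_\e$ with respect to $Q$. These densities tend to $1$ in $L^1$ as $\lambda\to\infty$, so for large $\lambda$ the laws have a common component of mass $1-p$. Sample from this component at the white vertices whose dimer is hidden, and from the appropriate remainder at the others. This produces $Y$ from the revealed dimers and independent randomness. The error given the revealed dimers is therefore at most the error given $Y$.
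\end{proof}

\subsection{AZ graphs}\label{sec:AZ}

\begin{proof}[Proof of Theorem~\ref{thm:AZ} and Corollary~\ref{cor:intro}]
Let $\mathcal K'\subset\mathcal L$ be a compact neighborhood of $\mathcal K$, and fix a bounded metric for local convergence. For $v\in\ZZ^2\cap n\mathcal K'$, let $d_n(v)$ be the distance between $\PP^{\Omega(v/n)}$ and the law of $M$ translated by $-v$.

By~\cite[Theorem~1.7 and Corollary~1.8]{BBG}, the local statistics at $n(x,y)+O(1)$ converge to $\PP^{\Omega(x,y)}$ for every $(x,y)\in\mathcal L$. By dominated convergence, $n^{-2}\sum_vd_n(v)\to0$. We can therefore choose $\eta_n\to0$ so that only $o(n^2)$ fundamental domains in $n\mathcal K'$ have $d_n>\eta_n$. Call their vertices \emph{bad}.

Fix a small $\eta>0$. Call a rail vertex \emph{exceptional} if it is an endpoint of a rail segment in which the proportion of bad vertices exceeds $\eta$. By the Hardy--Littlewood maximal inequality on each rail, there are $o(n^2)$ exceptional vertices. Let $F_n$ consist of the faces in $n\mathcal K$ at distance more than $2C_0$ from all bad and exceptional vertices.

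Take $\f_n\in F_n$. Along a subsequence, these are translates of one face and $\f_n/n\to(x,y)\in\mathcal K$. Condition (i) then holds with $\zeta=\Omega(x,y)$. For large $n$, the edges at vertices in $n\mathcal K'$ that are not bad have probabilities bounded away from zero. If $\eta$ is small compared with the inverse period of the rails, condition (ii) follows.

Thus $F_n$ is regular, and Theorem~\ref{thm:general} and Corollary~\ref{cor:field} complete the proof.
\end{proof}

\end{document}
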